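\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\VEC#1#2#3{#1_{#2},\ldots,#1_{#3}}

\begin{document}

\title{Common $k$-decks for graphs with maximum degree 2:\\ a proof by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2pc}

\begin{abstract}
The $k$-vertex induced subgraphs of a graph, unlabeled and listed with
multiplicity, form its {\it $k$-deck}. Spinoza and West proved that for a
disjoint union of cycles with at least $k+1$ vertices and paths with at least
$k-1$ vertices, the $k$-deck depends only on the numbers of vertices and edges.
We give a short bijective proof in which no subgraphs are counted. We switch
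two edges and use the fact that $k$ vertices cannot meet $k+1$ disjoint sets.
\end{abstract}

\baselineskip16pt

\section{Introduction}

According to the Reconstruction Conjecture of Kelly~\cite{Kelly} and
Ulam~\cite{Ulam}, a graph with at least three vertices can be recovered from
its vertex-deleted subgraphs. Kelly also raised the question of what can be
recovered from smaller subgraphs. The induced subgraphs of $G$ with $k$
vertices, taken up to isomorphism, are its {\it $k$-cards}, and the multiset
they form is its {\it $k$-deck} $\cD_k(G)$.

Even large cards may fail to distinguish very simple graphs. A problem in the
American Mathematical Monthly points to this behavior.

\begin{problem}[Stanley~\cite{Stanley}]\label{stanley}
Prove that all $2$-regular graphs on $n$ vertices with no cycle of length at
most $k$ have equally many independent sets of size $k$.
\end{problem}

Spinoza and West~\cite{SW} extended the conclusion from independent sets to
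the entire $k$-deck, and they also admitted paths as components. It is
convenient to name the hypothesis of their main theorem.

\begin{definition}
A graph is {\it $k$-long} if it is a disjoint union of cycles having at least
$k+1$ vertices and paths having at least $k-1$ vertices.
\end{definition}

\begin{theorem}[Spinoza and West~\cite{SW}]\label{main}
Any two $k$-long graphs with $n$ vertices and $m$ edges have the same $k$-deck.
\end{theorem}

Write $P_n$ and $C_n$ for the path and cycle with $n$ vertices, and write $+$
for disjoint union. The basic instances of the theorem are

\smallskip
(1) $\cD_k(C_q+C_r)=\cD_k(C_{q+r})$ for $q,r\ge k+1$,

(2) $\cD_k(C_q+P_r)=\cD_k(P_{q+r})$ for $q\ge k+1$ and $r\ge k-1$, and

(3) $\cD_k(P_{q-1}+P_r)=\cD_k(P_q+P_{r-1})$ for $q,r\ge k$.
\smallskip

\noindent
These supply the lower bounds used in~\cite{SW} to find the least $k$ such
that a given graph with maximum degree $2$ is determined by its $k$-deck.

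The proof in~\cite{SW}, also outlined in the survey by Kostochka and
West~\cite{KW}, counts the induced copies of each linear forest. It begins
with an inductive lemma about copies having a prescribed isolated vertex,
which yields (3). Further recurrences yield (2) and then (1), and a lemma on
disjoint unions completes the argument. We know of no other published proof.

Another route is available through the counting method of
Whitney~\cite{Whitney} and Kocay~\cite{Kocay}. That method shows that the
numbers of induced copies of the connected graphs with at most $k$ vertices
determine the $k$-deck (see~\cite{KlWu} or \cite[Theorem~16]{PSV} for this
form). In the graphs of Theorem~\ref{main}, the only such subgraphs are paths,
and $P_j$ occurs $n-(j-1)(n-m)$ times. The work then lies in the general
result, which is proved by enumerating the ways that subgraphs can overlap and
solving the resulting polynomial identities recursively. It provides no
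pairing of the cards.

Our proof pairs the cards directly and needs no recurrences or counting
identities. A single involution proves (1), (2), and (3) together, whatever
other components are present. We use no earlier results, but the ideas have
familiar sources. The operation on graphs is essentially the usual $2$-switch.
Moving a twist to a place that a small set of vertices cannot see is the idea
behind the construction of Cai, F\"urer, and Immerman~\cite{CFI}. Exchanging
two segments at the first available position is the ``tail swapping'' used for
lattice paths~\cite{GV} and tilings~\cite{BQ}. Our contribution is to apply
these ideas to Theorem~\ref{main}; we claim no priority for the special case
in Problem~\ref{stanley}.

In Section~\ref{sec:switch} we show that a switch preserves the $k$-deck, and
in Section~\ref{sec:main} we deduce Theorem~\ref{main}. Since the $1$-deck
records only the number of vertices, we assume $k\ge2$.

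\section{Common $k$-Decks from a Switch}\label{sec:switch}

We lay two components side by side and cross them at one place, as in
Figure~\ref{fig}.

\begin{definition}\label{switch}
Let $A$ and $B$ be distinct components of a $k$-long graph $G$. Traversing $A$,
choose consecutive vertices $\VEC a1{k-1}$, and let $a_0$ and $a_k$ be the
vertices just before and just after them. If $A$ is a cycle, then these $k+1$
vertices are distinct, since $G$ is $k$-long. If $A$ is a path, then one or
both of $a_0$ and $a_k$ may be absent; an absent vertex and the edges at it
are to be ignored wherever they are mentioned. Choose $\VEC b0k$ along $B$ in
the same way. The corresponding {\it switch} forms a graph $G^*$ from $G$ by
replacing the edges $a_0a_1$ and $b_0b_1$ with $a_0b_1$ and $b_0a_1$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.95cm,y=1cm,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt}]
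\draw (0,0)--(1,0) (0,1)--(1,1) (8,0)--(9,1) (8,1)--(9,0);
\foreach \s in {0,8}{
  \begin{scope}[shift={(\s,0)}]
  \draw[dashed,rounded corners] (2.6,-.75) rectangle (3.4,1.7);
  \foreach \h in {0,1}{\draw (-.5,\h)--(0,\h) (1,\h)--(5.5,\h);}
  \foreach \t in {0,...,5}{
    \node[v,label=above:{$a_{\t}$}] at (\t,1) {};
    \node[v,label=below:{$b_{\t}$}] at (\t,0) {};}
  \end{scope}}
\foreach \t/\h in {0/1,1/1,2/0,4/0,5/0,8/1,9/0,10/1,12/0,13/0}{
  \node[v,fill=black] at (\t,\h) {};}
\node at (2.5,-1.3) {$S$ in $G$};
\node at (10.5,-1.3) {$\pi_3(S)$ in $G^*$};
\end{tikzpicture}
\caption{Paired cards for $k=5$. The two rows are exchanged between the
crossing and the first column that the card misses.}\label{fig}
\end{figure}

\begin{lemma}\label{key}
If $G^*$ arises from a $k$-long graph $G$ by a switch, then
$\cD_k(G^*)=\cD_k(G)$.
\end{lemma}

\begin{proof}
For $0\le i\le k$, let $X_i$ be the {\it column} $\{a_i,b_i\}$, and let $\pi_i$
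be the permutation of $V(G)$ that exchanges $a_j$ and $b_j$ for $0<j<i$ and
fixes all other vertices.

We claim that $\pi_i$ is an isomorphism from $G-X_i$ to $G^*-X_i$. For
$i\le1$, these graphs are equal and $\pi_i$ is the identity. For $i\ge2$, the
edges incident to moved vertices form the paths
$$
a_0a_1\cdots a_{i-1},\quad b_0b_1\cdots b_{i-1}\quad\text{in }G-X_i,
$$
and they form the paths
$$
a_0b_1\cdots b_{i-1},\quad b_0a_1\cdots a_{i-1}\quad\text{in }G^*-X_i.
$$
The map $\pi_i$ takes the first two paths to the last two. All other edges are
common to the two graphs and are fixed by $\pi_i$. This proves the claim.

The $k+1$ columns are disjoint, so every set of $k$ vertices misses one of
them. Let $\cS_i$ be the family of $k$-sets whose first missed column is $X_i$.
Since $\pi_i$ maps each column to itself, it permutes $\cS_i$. By the claim,
each $S\in\cS_i$ induces in $G$ the same card that $\pi_i(S)$ induces in $G^*$.
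The families $\VEC{\cS}0k$ partition the $k$-sets, so the decks are equal.
\end{proof}

\section{Common $k$-Decks for Long Paths and Cycles}\label{sec:main}

It remains to use switches to make one component as large as possible.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a $k$-long graph with $n$ vertices and $m$ edges. Among all such
graphs having the same $k$-deck as $G$, choose $H$ with a component $A$ having
the most vertices. Consider any other component $B$ of $H$.

If $A$ or $B$ is a cycle, then any switch between them opens that cycle and
splices it into the other component. The result is one cycle if both were
cycles, and otherwise it is one path. If $A$ and $B$ are paths and $B$ has at
least $k$ vertices, then let $a_1$ be the first vertex of $A$ and $b_1$ be the
second vertex of $B$. This switch moves the endpoint $b_0$ of $B$ to the start
of $A$. In either case, $H^*$ is a $k$-long graph with $n$ vertices, $m$ edges,
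and a component larger than $A$. By Lemma~\ref{key}, this contradicts the
choice of $H$.

Hence either $H=C_n$, or $A$ is a path and every other component is $P_{k-1}$.
In the first case $m=n$. In the second case $m<n$ and $H$ has $n-m$ components,
so
$$
H=P_{n-t(k-1)}+tP_{k-1},\qquad\text{where }t=n-m-1.
$$
Thus $n$, $m$, and $k$ determine $H$, and therefore they determine $\cD_k(G)$.
\end{proof}

The proof also explains the two bounds in the hypothesis. A cycle must pass
through all $k+1$ columns without repeating a vertex, while a path needs
vertices only in the $k-1$ inner columns, where the exchanges take place.
Neither bound can be lowered when $k\ge3$. The graph $C_k+P_k$ has a card that
is a cycle, while $P_{2k}$ does not, and $C_{k+1}+P_{k-2}$ has $k+1$ cards
isomorphic to $P_k$, while $P_{2k-1}$ has only $k$.

\end{document}
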